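# Exact defect interactions in dipolar quantum crystals on a lattice potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations indicate that an optical lattice can reverse the attraction between point defects of a two-dimensional dipolar crystal. The analytic theory of this effect has been limited to classical particles in an infinitely deep lattice. We treat finite depth, including anharmonic relaxation, thermal motion and zero-point motion nonperturbatively, in an ensemble where particles outside the defect cores are confined near their sites. We prove that for every nonzero depth, defects with $q$ and $q'$ extra particles interact at large distance as $qq'\Gamma_0/r^3$, where $\Gamma_0$ is the bare dipolar coupling. The repulsive tail between like defects therefore has no threshold. Above an explicit depth, the repulsion holds at every distance and in every background of other defects. In a tight-binding extension with mobile vacancies, we exclude bound states of any number of vacancies.

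## I. Introduction

A crystal can become a supersolid if its point defects condense [1]. For this to happen the defects must remain dispersed, and often they do not. Vacancies phase separate in solid helium [2], and point defects form strings in classical two-dimensional crystals [3]. Lechner, Cinti and Pupillo [4] proposed to prevent such clustering in a dipolar crystal with a commensurate optical lattice. Their classical simulations of defect pairs change from attraction to repulsion at a finite lattice depth $\lambda$, and they derived a $1/r^3$ repulsion for $\lambda=\infty$. They also reported a supersolid in quantum simulations, but left open whether the classical defect interactions carry over to the quantum regime.

Here we show that they do, in a constrained ensemble defined below, and we determine the interaction at finite depth. There are three results.

1. For every $\lambda>0$, distant defects interact with exactly the bare dipolar potential. This holds for arbitrary cores, any number of defects, and any temperature and mass.
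2. Above an explicit depth, like defects repel at all distances, whatever other defects are present.
3. When a hopping term is added, vacancies form no bound clusters, and their density grows continuously from zero.

We do not prove superfluidity. Our subject is the defect repulsion on which the proposal of Ref. [4] rests.

Earlier analytic work concerns unpinned crystals and uses elasticity theory [5,6]. There, anisotropic defects have an $r^{-2}$ interaction whose sign depends on orientation [5]. For quantum dipolar crystals the evidence is numerical: short-range vacancy repulsion without a lattice [7], and supersolidity near filling $1/3$ in deep [8] and shallow [9] lattices. We know of no earlier derivation of the defect interaction at finite depth.

Our tools come from the theory of convex lattice fields: covariance bounds [10,11], coupled Langevin dynamics [12], and weighted decay estimates [13]. The third result is analogous to the absence of binding for Fröhlich polarons [14], but we prove it with Barta's inequality [15].

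Section II defines the model. Section III treats static defects and Section IV mobile vacancies. Section V evaluates the thresholds, and Section VI concludes.

## II. Model

We consider

$$
H=\sum_i\frac{\mathbf p_i^2}{2m}+\sum_{i<j}V(x_i-x_j)+\lambda\sum_iU(x_i),\qquad
V(x)=\frac{\Gamma_0}{|x|^3},\qquad U(x)=\sum_{l=1}^3\sin^2\frac{G_l\cdot x}{2}. \tag{1}
$$

The vectors $G_l$ are $120^\circ$ apart and have length $G=4\pi/(\sqrt3a_0)$, so the wells form a triangular lattice of spacing $a_0$. Depths are quoted in units of $\Gamma=\Gamma_0/a_0^3$. Reference [4] parametrizes $U$ differently, so comparisons of depths are only indicative.

The crystal occupies a triangular sublattice $\mathcal L$ of the wells, with spacing $a$. Filling $n=1$ has $a=a_0$, and $n=1/4$ has $a=2a_0$. We use units $a=\Gamma_0=\hbar=1$.

To define a free energy for given defects, one must prevent other defects from forming. We do this with hard walls: the particle of site $i$ is at $x_i=i+u_i$ with $|u_i|\le\varepsilon<1/2$. Particles in a finite set $\Lambda\subset\mathcal L$ fluctuate, and the others are clamped at their sites. All bounds are uniform in $\Lambda$.

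For a unit vector $e$ we have $\sum_l(G_l\cdot e)^2=3G^2/2$ and $\sum_l(G_l\cdot e)^4=9G^4/8$. Together with $\cos y\ge1-y^2/2$, this shows that inside the walls

$$
\lambda\,\mathrm{Hess}\,U\ \ge\ \kappa:=4\pi^2\,\frac{\lambda}{\Gamma}\Big(\frac a{a_0}\Big)^5\Big[1-2\pi^2\Big(\frac{\varepsilon a}{a_0}\Big)^2\Big]. \tag{2}
$$

We assume $\kappa>0$ and put $s=1-2\varepsilon$. Particles whose sites are $r$ apart are at a distance between $sr$ and $(1+2\varepsilon)r$. The derivatives of $V$ obey

$$
|\nabla V|=\frac3{|x|^{4}},\qquad \mathrm{Hess}\,V=\frac{15\,\hat x\hat x^{T}-3}{|x|^5},\qquad \|\nabla^3V\|\le\frac{60}{|x|^6}. \tag{3}
$$

We also need the standard lattice sums $\zeta_p=\sum_{k\in\mathcal L\setminus0}|k|^{-p}$, with $\zeta_3<11.04$, $\zeta_4<7.72$ and $\zeta_5<6.77$.

**Lemma 1 (stability).** *Inside the walls, the Hessian of the potential energy of the defect-free crystal is at least*

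$$
\mu=\kappa\quad\text{if }\varepsilon\le1/200,\qquad\qquad \mu=\kappa-41s^{-5}\quad\text{in general}. \tag{4}
$$

*In particular, walls at radius $a_0/200$ give $\mu>0$ for every $\lambda>0$.*

Local stability of the triangular lattice is known in much greater generality [16]. We include a short proof with constants.

*Proof.* The dipolar part of the Hessian is the form $\sum_{i<j}d_{ij}\cdot\mathrm{Hess}\,V(x_i-x_j)\,d_{ij}$, where $d_{ij}=d_i-d_j$ and $d=0$ outside $\Lambda$. By Eq. (3) it is at least $-6\zeta_5s^{-5}\sum_i|d_i|^2$, which gives the general bound.

At $u=0$ its Fourier symbol is $\sum_{R\ne0}(1-\cos\mathbf k\cdot R)\,\mathrm{Hess}\,V(R)$. Group the lattice vectors into triples $R_1+R_2+R_3=0$ related by $120^\circ$ rotations, and set $c_l=2\sin^2(\mathbf k\cdot R_l/2)$. The lowest eigenvalue contributed by a triple is

$$
|R|^{-5}\Big[\tfrac92\sum_lc_l-\tfrac{15}2\Big(\sum_lc_l^2-\sum_{l<l'}c_lc_{l'}\Big)^{1/2}\Big].
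$$

The numbers $\sqrt{c_l}$ satisfy the triangle inequality, so Heron's formula gives $\sum c_l^2\le2\sum_{l<l'}c_lc_{l'}$. The square root is therefore at most $\frac12\sum c_l$. Hence the form is at least $\frac34\sum_{i<j}r_{ij}^{-5}|d_{ij}|^2$, with $r_{ij}=|i-j|$.

Moving the particles inside the walls changes each $\mathrm{Hess}\,V$ by at most $120\,\varepsilon s^{-6}r_{ij}^{-6}$. For $\varepsilon\le1/200$ this is below $0.64\,r_{ij}^{-5}$, so the dipolar part stays nonnegative. ∎

## III. Defect Interactions

### A. Results

A *defect of charge $q$* at site $z$ is defined as follows. Remove the particles of all sites within a distance $R_c$ of $z$; these sites must lie in $\Lambda$. Insert the same number of particles plus $q$, and confine them to any nonempty open set of configurations in which all of them lie within $R_c$ of $z$.

These core particles may be bosons or distinguishable. They have no individual walls, so they can reconstruct, tunnel and exchange. Vacancies have $q=-1$ and interstitials $q=+1$.

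Let $F(S)$ be the free energy with a set $S$ of defects at inverse temperature $\beta$. Let $F_a=F(\{a\})-F(\emptyset)$ be the cost of defect $a$ alone.

**Theorem 1 (universal tail).** *Let $\mu>0$. There are constants $r_1$ and $C$, depending only on $\mu$, $\varepsilon$, $R_c$ and $\max|q_a|$, such that whenever all defect separations $r_{ab}$ exceed $r_1$,*

$$
\Big|F(S)-F(\emptyset)-\sum_aF_a-\sum_{a<b}\frac{q_aq_b}{r_{ab}^3}\Big|\le C\sum_{a<b}\frac1{r_{ab}^4}. \tag{5}
$$

*This holds for every $m$ and $\beta$, for ground-state energies, and for classical particles.*

Thus like defects repel beyond a finite distance in an arbitrarily weak lattice. The change of sign seen in Ref. [4] concerns finite separations. In the ensemble used here, the tail has no turning point.

For short distances we use defects that sit in wells. Let $F(A)$ now denote the free energy when exactly the sites $A\subset\mathcal L$ are occupied. For distinct $i,j\in\Lambda\setminus A$ define

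$$
V_{\rm eff}(i,j|A)=F(A\cup\{i,j\})-F(A\cup\{i\})-F(A\cup\{j\})+F(A). \tag{6}
$$

This is the interaction of two particles added to $A$. It is equally that of two vacancies in $A\cup\{i,j\}$. Put

$$
\kappa'=\kappa-763\,s^{-5},\qquad \theta=695\,s^{-8}/\kappa'. \tag{7}
$$

**Theorem 2 (all distances).** *Let $\kappa'>0$. For every pattern $A$ and every $m$ and $\beta$, and also classically,*

$$
(1+2\varepsilon)^{-3}-\theta\ \le\ r_{ij}^3\,V_{\rm eff}(i,j|A)\ \le\ s^{-3}+\theta. \tag{8}
$$

*The interaction is therefore strictly repulsive at every distance once $\kappa>763s^{-5}+695s^{-8}(1+2\varepsilon)^3$.*

Letting $\lambda\to\infty$ and then $\varepsilon\to0$ recovers the lattice model of Ref. [4].

Changing occupations one site at a time extends Eq. (8) to any number of defects. Relative to any reference pattern, their interaction is $\sum_{a<b}c_{ab}\,q_aq_b\,r_{ab}^{-3}$, with every $c_{ab}$ between the two bounds of Eq. (8). All many-body forces are included in these coefficients.

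### B. Response of the pinned crystal

We write the partition function of the confined particles as a path integral with $P$ slices of length $\Delta=\beta/P$. The weight is $e^{-\mathcal S}$, with

$$
\mathcal S=\Delta\sum_{p=1}^P\Big[\frac{m\,|u^{p}-u^{p-1}|^2}{2\Delta^2}+W_p(u^p)\Big],\qquad |u_i^p|\le\varepsilon,\qquad u^0=u^P. \tag{9}
$$

The potential $W_p$ may depend on the slice. The case $P=1$ is classical, and $P\to\infty$ gives the quantum problem. Our bounds do not depend on $P$, $m$ or $\beta$, so they survive both $P\to\infty$ and $\beta\to\infty$.

We write $\partial^2d^p=(d^{p+1}-2d^p+d^{p-1})/\Delta^2$ for the second difference in imaginary time.

**Lemma 2 (coupling).** *Let $u$ be distributed with potentials $W_p$, and $u'$ with $W_p+\xi B_p$, where $\xi>0$. There is a joint distribution for which $d=u'-u$ satisfies, for each $i$ and $p$,*

$$
\mathbb E\Big[d_i^p\cdot\Big(-m\,\partial^2d_i^p+\sum_jM^p_{ij}d_j^p\Big)\Big]\le\xi\,\|\nabla_iB_p\|_\infty\,D_i^p,\qquad D_i^p:=\big(\mathbb E|d_i^p|^2\big)^{1/2}. \tag{10}
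$$

*Here $M^p$ is the Hessian of $W_p$ averaged along the segment from $u^p$ to $u'^p$.*

*Proof.* Each distribution is stationary for the Langevin dynamics with drift $-\nabla\mathcal S/\Delta$ and normal reflection at the walls [17]. Start both processes in equilibrium and drive them with the same noise, which cancels in $d$.

Since each disc is convex, reflection cannot increase $|d_i^p|^2$. The change of $\frac12|d_i^p|^2$ is therefore at most the time integral of

$$
-d_i^p\cdot\big[-m\partial^2d_i^p+(M^pd^p)_i+\xi\nabla_iB_p(u'^p)\big].
$$

Because $|d_i^p|\le2\varepsilon$, the long-time average of this quantity is nonnegative. Any weak limit point of the time-averaged joint law then has the required marginals and satisfies Eq. (10). ∎

Suppose $W$ is linear in each of several parameters $\eta_a$, and let $\Phi=-\beta^{-1}\ln\int e^{-\mathcal S}$. A bar denotes the average over slices, and $\partial_a=\partial/\partial\eta_a$.

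The derivative $\partial_b$ of $\partial_a\Phi=\langle\overline{\partial_aW}\rangle$ acts once on the observable and once on the measure. We estimate the second contribution with Lemma 2, taking $B=\partial_bW$:

$$
\big|\partial_a\partial_b\Phi-\langle\overline{\partial_a\partial_bW}\rangle\big|\le\limsup_{\xi\to0}\frac1{\xi P}\sum_{i,p}\|\nabla_i\partial_aW_p\|_\infty\,D_i^p. \tag{11}
$$

The left side is the interaction mediated by the crystal. The next lemma bounds it however weak the pinning is.

**Lemma 3 (screening).** *Suppose that, for all $p$:*

- *$\mathrm{Hess}\,W_p\ge\mu_0>0$;*
- *$\|\nabla_i\nabla_jW_p\|\le J_0r_{ij}^{-5}$ for $i\ne j$;*
- *$\|\nabla_iB_p\|_\infty\le(1+|i-z|)^{-4}$ for some site $z$.*

*Then $D_i:=[P^{-1}\sum_p(D_i^p)^2]^{1/2}$ obeys $D_i\le C\xi(1+|i-z|)^{-4}$, where $C$ depends only on $\mu_0$ and $J_0$.*

*Proof.* Average Eq. (10) over $p$. The kinetic term becomes nonnegative and can be dropped.

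Fix a length $\ell\ge1$. Write $M=M'+M''$, where $M''$ contains the blocks with $r_{ij}>\ell$. With $c$ denoting numerical constants, $\|M''\|\le cJ_0\ell^{-3}$.

For a site $x$, put $w_i=e^{-|i-x|/\ell}$. Since $M'$ is symmetric,

$$
\sum_{ij}w_i^2\,d_i\cdot M'_{ij}d_j=(wd)\cdot M'(wd)+\tfrac12\sum_{ij}(w_i-w_j)^2\,d_i\cdot M'_{ij}d_j .
$$

For $r_{ij}\le\ell$ we have $(w_i-w_j)^2\le2w_iw_jr_{ij}^2/\ell^2$. The right side is therefore at least

$$
(\mu_0-cJ_0\ell^{-3}-\zeta_3J_0\ell^{-2})\sum_iw_i^2|d_i|^2 .
$$

Choose $\ell$ so large that the bracket exceeds $\mu_0/2$. Let $\varphi_i=(1+|i-z|/\ell)^{-4}$. Multiply the averaged Eq. (10) by $w_i^2$, sum over $i$, move $M''$ to the right, and apply the Cauchy–Schwarz inequality. This gives

$$
D_x\le\Big(\sum_iw_i^2D_i^2\Big)^{1/2}\le\frac2{\mu_0}\Big[\sum_iw_i^2\Big(\xi\varphi_i+J_0\sum_{j:\,r_{ij}>\ell}r_{ij}^{-5}D_j\Big)^2\Big]^{1/2}. \tag{12}
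$$

Two elementary estimates hold uniformly in $\ell$:

$$
\sum_iw_i^2\varphi_i^2\le c\,\ell^2\varphi_x^2,\qquad \sum_{j:\,r_{ij}>\ell}r_{ij}^{-5}\varphi_j\le c\,\ell^{-3}\varphi_i .
$$

The first follows from $\varphi_i\le\varphi_x(1+|i-x|/\ell)^4$. For the second, the terms with $|j-z|\ge|i-z|/2$ have $\varphi_j\le16\varphi_i$. The remaining terms have $r_{ij}^{-5}\le c\ell^{-5}\varphi_i$, and $\sum_j\varphi_j\le c\ell^2$.

Let $N=\max_iD_i/\varphi_i$, which is finite because $\Lambda$ is. Equation (12) gives

$$
N\le c\,\ell\,\mu_0^{-1}\big(\xi+J_0\ell^{-3}N\big).
$$

Increase $\ell$ until $cJ_0/(\mu_0\ell^2)\le1/2$. Then $N\le2c\ell\xi/\mu_0$, which proves the claim. ∎

For weak pinning the length $\ell$ in this proof scales as $\lambda^{-1/2}$, the expected screening length for elastic strain.

### C. Arbitrarily weak lattices: proof of Theorem 1

The potential is not convex inside a core. We therefore freeze the world lines near each defect, estimate the interaction uniformly in these world lines, and integrate over them last.

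*Freezing the cores.* Let block $a$ consist of the $n_a$ sites of $\Lambda$ within $R_c+\rho$ of $z_a$, where $\rho\ge R_c+1$ is chosen below. Set $r_1=2(R_c+\rho)+2$, so that the blocks are disjoint. When defect $a$ is present, its block contains $n_a+q_a$ particles. Denote their world lines by $y_a$.

Collect in a measure $\nu_a$ all path-integral factors that involve only $y_a$ and the clamped particles. These include the kinetic weight, the confinement and the sum over permutations. The measure $\nu_a$ is positive and does not depend on the other defects.

For a subset $\sigma\subset S$, define a potential $W_\sigma(u)$ for one particle on every site of $\Lambda$:

- Particles on the blocks of $\sigma$ are spectators and feel only $\lambda U$.
- All other particles are active. They feel $\lambda U$, one another, the clamped particles, and the frozen particles $y_a$ with $a\in\sigma$.
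- The interactions between frozen particles of different defects are included.

Let $\Phi(\sigma;y)$ be the resulting free energy. Each spectator contributes a fixed factor, which we divide out by rescaling $\nu_a$. Then

$$
e^{-\beta F(\sigma)}=\int\prod_{a\in\sigma}\nu_a(dy_a)\;e^{-\beta\Phi(\sigma;y)}. \tag{13}
$$

*Convexity.* For the active particles, the Hessian of $W_\sigma$ is a principal submatrix of a defect-free Hessian, plus a block-diagonal correction. The correction comes from replacing the original particles of each core by the inserted ones.

All of these particles are at least $\rho-\varepsilon$ from any active particle, and the defects are at least $r_1$ apart. By Eq. (3), the correction has norm at most $C\rho^{-5}$. Choose $\rho$ so that this is below $\mu/2$.

The spectators have Hessian at least $\kappa\ge\mu$. Hence $\mathrm{Hess}\,W_\sigma\ge\mu/2$ for every $\sigma$ and every $y$.

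*Interpolation.* For $\eta\in[0,1]^S$ put

$$
W_\eta=\sum_{\sigma\subset S}\ \prod_{a\in\sigma}\eta_a\prod_{a\notin\sigma}(1-\eta_a)\;W_\sigma .
$$

This convex combination satisfies the first two hypotheses of Lemma 3, with $\mu_0=\mu/2$ and $J_0=12s^{-5}$.

The derivative $\partial_aW$ contains only pair terms with one partner in block $a$. Therefore $\|\nabla_i\partial_aW\|_\infty\le C(1+|i-z_a|)^{-4}$. By Lemma 3, the right side of Eq. (11) is at most

$$
C\sum_i(1+|i-z_a|)^{-4}(1+|i-z_b|)^{-4}\le C'r_{ab}^{-4}.
$$

The direct term $\partial_a\partial_bW$ is a signed sum of pair energies between blocks $a$ and $b$. Each equals $r_{ab}^{-3}+O(r_{ab}^{-4})$, and their signed number is

$$
(n_a+q_a)(n_b+q_b)-(n_a+q_a)n_b-n_a(n_b+q_b)+n_an_b=q_aq_b .
$$

Thus $\partial_a\partial_b\Phi=q_aq_br_{ab}^{-3}+O(r_{ab}^{-4})$, uniformly in $\eta$ and $y$.

*Summation.* Switch the defects on one at a time, and integrate each mixed derivative over its unit square. This yields

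$$
\Phi(S;y)=\Phi(\emptyset)+\sum_a\big[\Phi(\{a\};y_a)-\Phi(\emptyset)\big]+\sum_{a<b}\Big[\frac{q_aq_b}{r_{ab}^3}+O(r_{ab}^{-4})\Big].
$$

The error bound does not depend on $y$, and the measures in Eq. (13) are positive. The error can therefore be taken outside the integral. What remains factorizes into one-defect integrals, which gives Eq. (5). ∎

### D. All distances: proof of Theorem 2

Write $V_{kl}=V(x_k-x_l)$, and take

$$
W=\lambda\sum_kU(x_k)+\sum_{k<l}\eta_k\eta_lV_{kl},\qquad \eta_k\in[0,1].
$$

A particle with $\eta_k=0$ decouples, and its free energy cancels in Eq. (6). So $V_{\rm eff}$ is the integral of $\partial_i\partial_j\Phi$ over the unit square.

Let $h_j=\partial_jW=\sum_{l\neq j}\eta_lV_{jl}$. Define

$$
f=3s^{-4},\qquad \psi(0)=\zeta_4,\qquad \psi(k)=|k|^{-3}\quad(k\ne0).
$$

By Eq. (3), $\|\nabla_kh_j\|_\infty$ is at most $f\zeta_4$ for $k=j$, and at most $fr_{kj}^{-4}$ otherwise. In both cases it is at most $f\psi(k-j)$.

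We need one convolution bound. For $p\ge3$ and $i\neq j$,

$$
\sum_{k\ne i,j}r_{ik}^{-p}\,r_{kj}^{-3}\le8\zeta_p\,r_{ij}^{-3}. \tag{14}
$$

It follows from $r_{ij}^3\le4(r_{ik}^3+r_{kj}^3)$ and Hölder's inequality.

The diagonal blocks of $M$ are at least $\kappa-3\zeta_5s^{-5}$. The off-diagonal blocks have norm at most $J_{kl}=12s^{-5}r_{kl}^{-5}$. Apply the Cauchy–Schwarz inequality in Eq. (10) and divide by $D_k^p$:

$$
\big[(\mathcal K-m\partial^2)D\big]_k^p\le\xi\|\nabla_kB_p\|_\infty,\qquad \mathcal K=\kappa-3\zeta_5s^{-5}-J. \tag{15}
$$

If $D_k^p=0$, the inequality is trivial.

Equation (14) gives $J\psi\le12s^{-5}(\zeta_4+8\zeta_5)\psi$. Since $3\zeta_5+12(\zeta_4+8\zeta_5)<763$, we obtain $\mathcal K\psi\ge\kappa'\psi$.

The operator in Eq. (15) has nonpositive off-diagonal entries and positive row sums. Its inverse therefore has nonnegative entries, and any supersolution bounds $D$. In particular, if $\|\nabla_kB_p\|_\infty\le f\psi(k-v_p)$ for some sites $v_p$, then

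$$
D_k^p\le\xi f\sum_{p'}g(p,p')\,\psi(k-v_{p'}),\qquad g=(\kappa'-m\partial^2)^{-1}. \tag{16}
$$

For the static source $B=h_j$ this reads $D_k^p\le\xi f\psi(k-j)/\kappa'$.

Insert this in Eq. (11), and treat the terms $k=i$ and $k=j$ separately. The mediated interaction is at most

$$
\frac{f^2}{\kappa'}\big(\zeta_4+\zeta_4+8\zeta_4\big)r_{ij}^{-3}\le\theta\,r_{ij}^{-3}.
$$

The direct term $\langle\overline{V_{ij}}\rangle$ lies between $(1+2\varepsilon)^{-3}r_{ij}^{-3}$ and $s^{-3}r_{ij}^{-3}$. This proves Eq. (8). ∎

## IV. Mobile Vacancies

A static repulsion does not by itself exclude binding. A moving defect carries a retarded distortion, which can attract another defect. To address this we add tight-binding hopping, while keeping the full relaxation of the crystal:

$$
H_t=\sum_i\Big[\frac{\mathbf p_i^2}{2m}+\lambda U(x_i)\Big]+\sum_{i<j}\hat n_i\hat n_jV_{ij}-t\sum_{\langle ij\rangle}(b_i^\dagger b_j+\text{h.c.}). \tag{17}
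$$

The $b_i$ are hard-core bosons on $\mathcal L$, with $\hat n_i=b_i^\dagger b_i$ and $t>0$. Each well carries a displacement $u_i$, which decouples while the well is empty. At $t=0$ this is the system of Theorem 2. The hopping term is a modelling assumption and is not derived from Eq. (1).

We work on an $L\times L$ torus with $L\geq3$. The quantities $V$, $J$, $\psi$ and $r^{-3}$ are summed over periodic images. Summing over images preserves the convolution bounds of Section III D.

Let $E_K$ be the ground-state energy with $K$ vacancies. Put

$$
\Omega=\sqrt{\kappa'/m},\qquad t'=t\,e^{38\varepsilon f/\Omega},\qquad c_*=(1+2\varepsilon)^{-3}-3736\,s^{-8}/\kappa' .
$$

**Theorem 3 (no binding).** *Suppose $\kappa'>0$, $c_*>0$ and $t'\le\Omega/96$. Then, for every $L$ and in every sector with $K$ vacancies,*

$$
H_t\ \ge\ E_0+K(E_1-E_0)+c_*\sum_{a<b}r_{ab}^{-3} \tag{18}
$$

*as operators, where $r_{ab}$ are the vacancy separations. For $K\ge2$ and vacancy fraction $\delta=K/L^2$,*

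$$
E_K-E_0-K(E_1-E_0)\ge0.43\,c_*\,K\,\delta^{3/2}. \tag{19}
$$

*Proof.* Let $\Psi_0(u)$ and $\Psi_1(v,u)=\Psi_0(u)\,G(v,u)$ be the positive ground states with zero and one vacancy. We first bound the gradient of $\ln G$, and then use a product of such factors as a supersolution.

*A fixed vacancy path.* Let $Z[v(\cdot),u]$ be the path integral over $0\le\tau\le\beta$ that starts at $u$ and has a free end, with the vacancy following $v(\tau)$. Let $Z_0(u)$ be the same integral without a vacancy.

Lemma 2 and Eq. (16) also apply to this open chain. Now $\partial^2$ has a Dirichlet condition at $p=0$ and a Neumann condition at $p=P$.

In the discretized integral, $\nabla_j\ln Z=(m/\Delta)(\langle u_j^1\rangle-u_j)$. Switch the vacancy on continuously, and bound the change of $\langle u_j^1\rangle$ with Eq. (16). The function $m\,g(1,p)/\Delta^2$ solves $(\kappa'-m\partial^2)\chi=0$ with $\chi_0=1$. Letting $P\to\infty$, we obtain

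$$
\Big|\nabla_j\ln\frac{Z[v(\cdot),u]}{Z_0(u)}\Big|\le f\int_0^\beta\frac{\cosh\Omega(\beta-\tau)}{\cosh\Omega\beta}\,\psi\big(j-v(\tau)\big)\,d\tau. \tag{20}
$$

*Averaging over paths.* By the Feynman–Kac formula, the ratio

$$
G_\beta(v,u)=\frac{(e^{-\beta H_t}1)(v,u)}{(e^{-\beta H_t}1)(u)}
$$

of the one-vacancy and zero-vacancy sectors is a positive mixture of the ratios in Eq. (20).

Summed over $j$, the right side of Eq. (20) is at most $f(\zeta_3+\zeta_4)/\Omega<19f/\Omega$, for every path. So $\ln G_\beta(v,u)$ varies by at most $38\varepsilon f/\Omega$ as $u$ varies. Translating $v$ is equivalent to translating the configuration $u$. Hence

$$
G_\beta(v',u)/G_\beta(v,u)\le e^{38\varepsilon f/\Omega}.
$$

Under the normalized Feynman–Kac measure, $(v(\tau),u(\tau))$ is a Markov process. The vacancy jumps to each of its six neighbours at the rate $t\,G_{\beta-\tau}(v',u)/G_{\beta-\tau}(v,u)\le t'$. A single jump multiplies $\psi(j-v)$ by at most 8. Gronwall's inequality then gives

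$$
\mathbb E\,\psi(j-v(\tau))\le e^{48t'\tau}\psi(j-v)\le e^{\Omega\tau/2}\psi(j-v).
$$

Average Eq. (20) with this measure and let $\beta\to\infty$. After normalization $G_\beta$ converges to $G$, so

$$
|\nabla_j\ln G(v,u)|\le\frac{2f}{\Omega}\,\psi(j-v). \tag{21}
$$

*The supersolution.* With vacancies at $v_1,\dots,v_K$, the potential is exactly

$$
W_0-\sum_ah_{v_a}+\sum_{a<b}V_{v_av_b},
$$

where $W_0$ and $h_v$ refer to the full crystal. Take $\Xi=\Psi_0\prod_aG(v_a,u)$.

Use the eigenvalue equations of $\Psi_0$ and $\Psi_1$. Hops blocked by another vacancy only remove negative terms, so

$$
\frac{H_t\Xi}{\Xi}\ge E_0+K(E_1-E_0)+\sum_{a<b}\Big[V_{v_av_b}-\frac1m\sum_j\nabla_j\ln G(v_a,u)\cdot\nabla_j\ln G(v_b,u)\Big].
$$

By Eqs. (21) and (14), the subtracted term is at most

$$
\frac{4f^2}{m\Omega^2}\,(2\zeta_4+8\zeta_3)\,r_{ab}^{-3}\le\frac{3736\,s^{-8}}{\kappa'}\,r_{ab}^{-3}.
$$

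Each bracket is therefore at least $c_*r_{ab}^{-3}$.

Barta's inequality states that $H\ge H\Xi/\Xi$ for any positive $\Xi$, if $H$ is a Schrödinger operator with nonpositive hopping elements. To see this, write a test function as $\Xi\phi$. The difference of the two sides is then a sum of squared gradients and squared differences of $\phi$, with positive weights. This proves Eq. (18).

Finally, let $l_a$ be the distance from vacancy $a$ to the nearest other vacancy. The discs of radius $l_a/2$ are disjoint, so the mean of $l_a^2$ is at most $2\sqrt3/(\pi\delta)$. Jensen's inequality gives

$$
\sum_{a<b}r_{ab}^{-3}\ge\tfrac12\sum_al_a^{-3}\ge0.43\,K\delta^{3/2},
$$

and Eq. (19) follows. ∎

Equation (19) excludes bound clusters of every size. It also excludes coexistence of the perfect crystal with a vacancy-rich phase. Indeed, suppose the chemical potential is set so that one vacancy gains an energy $w>0$. The ground state then has

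$$
\delta\le\max\{L^{-2},\,(w/0.43c_*)^{2/3}\},
$$

which vanishes as $L\to\infty$ and $w\to0$.

## V. Finite Temperature and Possible Physical Realizations

Theorems 1 and 2 have the same thresholds at all temperatures. The table lists sufficient values of $\lambda/\Gamma$, obtained from Eqs. (2), (4), (7) and the condition $c_*>0$. They have not been optimized.

| Sites $\mathcal L$ | Wall radius | Bare tail (Thm. 1) | Repulsion at all distances (Thm. 2) | No binding (Thm. 3) |
|---|---|---|---|---|
| $n=1$ or $1/4$ | $a_0/200$ | any $\lambda>0$ | – | – |
| $n=1/4$ | $a_0/10$ | 0.07 | 3.4 | 13 |
| $n=1/4$ | $a_0/5$ | 0.48 | 36 | 154 |
| all wells | $a_0/20$ | 1.9 | 92 | 343 |

For Theorems 2 and 3, the two middle rows concern vacancies at quarter filling. In the last row, Theorem 2 allows any occupation pattern, so it also covers interstitials of that crystal. For comparison, Ref. [4] finds numerically that vacancies turn repulsive near $\lambda\approx4\Gamma$.

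The walls are part of the ensemble, so it matters how strongly they act. In the classical ground state they are not touched if $\kappa\varepsilon>f\zeta_4$, because the restoring force of the lattice then exceeds any dipolar force. This holds at all the listed thresholds of Theorem 2, which then describes true mechanical equilibria of Eq. (1).

With fluctuations, a guide is the harmonic width of a single well,

$$
\sigma_u^2=\frac{\coth(\beta\omega/2)}{2m\omega},\qquad m\omega^2=4\pi^2\frac{\lambda}{\Gamma}\Big(\frac{a}{a_0}\Big)^5 .
$$

In our units $m$ equals the interaction parameter $r_d$ of Ref. [4]. For $r_d=15$, $n=1/4$ and zero temperature, $\sigma_u\approx0.07a_0$ at $\lambda=10\Gamma$ and $\sigma_u\approx0.05a_0$ at $\lambda=36\Gamma$. Walls at $a_0/5$ then lie three and four widths from the centre. Walls at $a_0/200$ are inactive only in a very cold and heavy crystal. These widths are estimates and play no part in the proofs.

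Repulsion between point defects also does not guarantee that they are the cheapest way to dope a crystal. At $\lambda=\infty$, a particle placed in an empty well of the $n=1/4$ crystal costs $7\zeta_3\Gamma/24\approx3.22\,\Gamma$. A triangular crystal of filling $n$ has energy $\frac12\zeta_3n^{5/2}\Gamma$ per well. Converting a large region from $n=1/4$ to $n=1/3$ therefore costs only about $2.18\,\Gamma$ per added particle. A dilute gas of such interstitials is at best metastable, although its members repel one another.

## VI. Conclusions and Outlook

We have extended the classical, infinite-depth law of Ref. [4] to finite depth, to the quantum regime and to any number of defects. In the confined ensemble, any commensurate pinning restores the bare $qq'\Gamma_0/r^3$ tail. An explicit depth makes the repulsion hold at every distance. With tight-binding hopping, a further explicit condition rules out vacancy clusters of every size.

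Two problems remain open here. One is to remove the walls, so that tunnelling in Eq. (1) is treated exactly throughout the crystal. The other is to show that the repulsive defect gas condenses while the crystalline order survives, which would establish the supersolid itself.
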